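\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title{Invariant measures of non-symmetric jump processes with measurable jumping kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which measures are invariant for some non-local operator in non-divergence form with jumping kernel $\kappa(x,z)J(|z|)$, where $\kappa$ is measurable, even in $z$, and bounded between two positive constants. For $J(r)=r^{-d-\alpha}$ with $\alpha\le1$, these are exactly the doubling measures of upper regularity dimension less than $d+\alpha$. For $1<\alpha<2$ one further condition, tested on convex functions, is necessary and sufficient. The characterization holds under weak scaling, and for periodic measures it also holds when $J$ decays exponentially. For kernels of order $\alpha$, every such measure, singular or not, is equivalent to the transition probabilities of a strong Feller process in the class. These measures also determine the sets in which no process of the class can spend time.
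\end{abstract}

\section{Introduction}

Let $d\ge1$. For a function $u$ on $\R^d$ put $\delta_u(x;z):=u(x+z)+u(x-z)-2u(x)$, and consider
\begin{equation}\label{e:L}
\LL^\kappa u(x):=\frac12\int_{\R^d}\delta_u(x;z)\kappa(x,z)J(|z|)\,dz .
\end{equation}
We call $\kappa$ a \emph{coefficient} if it is a Borel function and, for some $\kappa_0,\kappa_1>0$,
\begin{equation}\label{e:kappa}
\kappa_0\le\kappa(x,z)\le\kappa_1,\qquad \kappa(x,z)=\kappa(x,-z),\qquad x,z\in\R^d .
\end{equation}

For $\kappa$ H\"older continuous in $x$, Chen and Zhang \cite{CZ} constructed the heat kernel $p^\kappa$ of $\LL^\kappa$ when $J(r)=r^{-d-\alpha}$ and compared it with the stable density. Kim, Song and Vondra\v{c}ek \cite{KSV} treated more general scaling, and Kim and Lee \cite{KL} treated kernels $J$ that decay exponentially or subexponentially. These estimates hold on bounded time intervals, with constants that depend on the H\"older norm of $\kappa$.

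The second order theory shows what matters once these restrictions are dropped. For $\sum a_{ij}\partial_{ij}$, Escauriaza \cite{Es} proved Gaussian bounds for all times, with constants depending only on dimension and ellipticity, in which Lebesgue measure is replaced by the invariant measure. Bauman \cite{Ba} and Fabes and Stroock \cite{FS} had shown that the density of this measure is an $A_\infty$ weight.

Much less is known about the invariant measures of \eqref{e:L}. Caffarelli and Silvestre \cite{CS} proved the Harnack inequality under \eqref{e:kappa} alone, and Guillen and Schwab \cite{GS} proved an integral Aleksandrov--Bakelman--Pucci estimate for a subclass of coefficients. Jiang and Xu \cite{JX} recently disproved this estimate for the full class. Their work is the closest to ours: they construct particular periodic coefficients whose invariant densities concentrate on sets of small volume. The $L^p$ theory with respect to Lebesgue measure also breaks down beyond square-Dini continuity, by Dong, Jung and Kim \cite{DJK}. These results show that Lebesgue measure is not the right reference measure, but they do not say which measures can take its place. We give a necessary and sufficient condition. To our knowledge no such characterization was known.

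We fix a continuous increasing function $\phi:(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{e:phi}
a_1\Big(\frac Rr\Big)^{\alpha_1}\le\frac{\phi(R)}{\phi(r)}\le a_2\Big(\frac Rr\Big)^{\alpha_2},\qquad 0<r\le R,
\end{equation}
where $a_1,a_2>0$ and $0<\alpha_1\le\alpha_2<2$. The kernel $J\ge0$ is Borel and satisfies
\begin{equation}\label{e:J}
J(r)\le\frac{a}{r^d\phi(r)}\quad (r>0),\qquad J(r)\ge\frac{a^{-1}}{r^d\phi(r)}\quad(0<r\le\sqrt d\,).
\end{equation}
We call $J$ \emph{global} if the lower bound holds for all $r>0$. The kernels of \cite{KL} satisfy \eqref{e:J} whenever their function $\phi$ obeys \eqref{e:phi} on $(0,1]$; one extends it by $\phi(1)r^{\alpha_1}$. An example is $J(r)=r^{-d-\alpha}e^{-br^\beta}$ with $b>0$ and $0<\beta\le1$.

Let $w(x):=(1+|x|^2)^{-d/2}/\phi(\sqrt{1+|x|^2})$, so that $|\LL^\kappa u|\le c_uw$ for $u\in C_c^\infty(\R^d)$. A nonzero Radon measure $m$ is \emph{invariant} for $\LL^\kappa$ if $\int w\,dm<\infty$ and
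\[
\int_{\R^d}\LL^\kappa u\,dm=0\qquad\text{for all }u\in C_c^\infty(\R^d).
\]
``Periodic'' means $\Z^d$-periodic in $x$. We use the averages
\[
A_ru(x):=\frac1{|B(x,r)|}\int_{B(x,r)}u\,dy,\qquad D_ru:=A_ru-u,\qquad
\av{g}{x,r}:=\frac1{m(B(x,r))}\int_{B(x,r)}g\,dm .
\]
A nonzero Radon measure $m$ is \emph{admissible} if there are $C_0,\eps>0$ such that, for all $x\in\R^d$ and $0<r\le R$,
\begin{align}
m(B(x,R))&\le C_0\Big(\frac Rr\Big)^{d-\eps}\frac{\phi(R)}{\phi(r)}\,m(B(x,r)),\tag{V}\label{V}\\
\av{D_rv}{x,R}&\le C_0\Big(\frac rR\Big)^{\eps}\frac{\phi(r)}{\phi(R)}\,R
\quad\text{for every convex $v$ on $\R^d$ with }\Lip(v)\le1.\tag{C}\label{C}
\end{align}
Condition \eqref{V} says that $m$ cannot be too small on a ball. Condition \eqref{C} says that it cannot be too large where a convex function bends.

\begin{thm}\label{t:main}
Assume \eqref{e:phi} and \eqref{e:J}, and let $m$ be a nonzero Radon measure on $\R^d$.

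(i) If $J$ is global, then $m$ is invariant for $\LL^\kappa$ with some coefficient $\kappa$ if and only if $m$ is admissible.

(ii) If $m$ is periodic, then it is invariant for $\LL^\kappa$ with some periodic coefficient $\kappa$ if and only if it is admissible.

(iii) If $\alpha_2\le1$, then $m$ is admissible if and only if it satisfies \eqref{V} for some $C_0,\eps>0$.

In (i) and (ii), $\kappa_1/\kappa_0$ can be chosen in terms of $(C_0,\eps)$, and conversely. These choices depend otherwise only on $d,a,a_1,a_2,\alpha_1,\alpha_2$.
\end{thm}

For $\phi(r)=r^\alpha$ the criterion is often explicit. Let $\dim^+m$ be the infimum of all $s$, and $\dim^-m$ the supremum of all $\sigma$, for which the corresponding inequality in
\[
c^{-1}(R/r)^\sigma\, m(B(x,r))\le m(B(x,R))\le c\,(R/r)^s\, m(B(x,r))
\]
holds with some $c$, for all $x$ and $0<r\le R$. These are the upper and lower regularity dimensions of $m$.

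\begin{corollary}\label{c:ex}
Let $\phi(r)=r^\alpha$ with $0<\alpha<2$.

(1) If $\alpha\le1$, then $m$ is admissible if and only if $\dim^+m<d+\alpha$.

(2) A product $m=\mu_1\otimes\dots\otimes\mu_d$ of measures on $\R$ is admissible if and only if $\dim^+m<d+\alpha$ and $\dim^-\mu_i>\alpha-1$ for every $i$. This covers all measures when $d=1$.

(3) The measure $|x|^{\gamma-d}dx$ is admissible if and only if $(\alpha-1)^+<\gamma<d+\alpha$.
\end{corollary}

For example, consider the periodic measure on $\R$ under which the base $N$ digits are independent, with positive probabilities $p_0,\dots,p_{N-1}$ and $p_0=p_{N-1}$. Adjacent $N$-adic intervals of equal length have comparable mass, so its two dimensions are $-\log_N\min p_i$ and $-\log_N\max p_i$. It is therefore invariant for some periodic coefficient exactly when
\[
N^{-1-\alpha}<p_i<N^{1-\alpha}\qquad\text{for all }i .
\]
It is singular unless all $p_i$ are equal.

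For $d\ge2$ and $\alpha>1$, condition \eqref{C} cannot be expressed through $\dim^\pm m$. Indeed, if $0<\gamma\le\alpha-1$, then $|x|^{\gamma-1}dx$ and $|x_1|^{\gamma-1}dx$ have the same two dimensions, and only the first is admissible.

Admissible measures are also reference measures of heat kernels. For this we take $\phi(r)=r^\alpha$ and one of the following kernels:
\begin{itemize}
\item[(A)] $J(r)=r^{-d-\alpha}$;
\item[(B)] $J$ satisfies the hypotheses of \cite[Theorem 1.1]{KL}, for instance $J(r)=r^{-d-\alpha}e^{-br^\beta}$.
\end{itemize}

\begin{thm}\label{t:heat}
Assume (A) or (B). Let $m$ be admissible, and periodic in case (B). Then there are a coefficient $\kappa$ and a conservative Feller process, with the strong Feller property, that solves the martingale problem for $(\LL^\kappa,C_c^\infty(\R^d))$ from every starting point. Its semigroup satisfies $mP_t=m$, and for all $t>0$ and $x\in\R^d$,
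\[
P_t(x,dy)=p(t,x,y)\,m(dy)\qquad\text{with }p(t,x,\cdot)>0\quad m\text{-a.e.}
\]
\end{thm}

In the other direction, admissible measures control every process in the class, Markov or not. Call a c\`adl\`ag process $X$ with non-random starting point \emph{uniformly elliptic} if there is a progressively measurable $\kappa_t(z)$, even in $z$ and with values in some $[\kappa_0,\kappa_1]\subset(0,\infty)$, such that
\[
u(X_t)-\frac12\int_0^t\!\int_{\R^d}\delta_u(X_s;z)\kappa_s(z)J(|z|)\,dz\,ds
\]
is a martingale for every $u\in C_b^\infty(\R^d)$. Put $G_X(E):=\E\int_0^\infty e^{-t}{\bf 1}_E(X_t)\,dt$.

\begin{thm}\label{t:occ}
(1) Assume \eqref{e:phi} and \eqref{e:J}. For every uniformly elliptic $X$ there is a periodic admissible measure $m$ with $G_X\le m$. The constants $C_0,\eps$ and the mass of a period cell depend only on $d,\phi,a,\kappa_0,\kappa_1$.

(2) Assume (A) or (B). A Borel set $E$ satisfies $G_X(E)=0$ for all uniformly elliptic $X$ if and only if $m(E)=0$ for all periodic admissible $m$.
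\end{thm}

The characterization has content for regular coefficients too, where it concerns large scales.

\begin{corollary}\label{c:holder}
Assume (A), and let $\varrho:\R^d\to(0,\infty)$ be locally integrable. The following are equivalent.

(a) There are a coefficient $\kappa$, H\"older continuous in $x$ uniformly in $z$, and a function $\tilde\varrho\asymp\varrho$ such that $\int\tilde\varrho(x)p^\kappa(t,x,y)\,dx=\tilde\varrho(y)$ for all $t$ and $y$.

(b) The measure $\varrho\,dx$ is admissible and $\varrho\asymp A_1\varrho$.
\end{corollary}

Two limitations should be noted. The coefficient comes from duality, so it is not explicit, and we do not find the smallest possible ratio $\kappa_1/\kappa_0$. For exponentially decaying $J$ we treat only periodic measures, since without periodicity the large scale problem is of second order.

In Section 2 we show that $m$ is invariant for some $\LL^\kappa$ exactly when the negative part of $\delta_u$ controls its positive part in $L^1(m\otimes J\,dz)$. In Section 3 we derive \eqref{V} and \eqref{C} from this one-sided inequality.

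Section 4 contains the main step, which is the converse. A function whose second differences have small negative part is close to a convex function, and \eqref{C} then improves its affine approximation at a smaller scale. This is an iteration in the manner of Campanato, using the mean oscillations of Dorronsoro \cite{Do}. The difficulty is that the hypothesis is available only at $m$-typical points, which may form a Lebesgue null set. We pass from $m$ to Lebesgue measure at a much finer scale, and \eqref{V} is exactly what makes the resulting error absorbable.

Section 5 constructs the process. It uses the heat kernels of \cite{CZ,KSV,KL} and the mollification of coefficients known from superposition principles \cite{Fi,RXZ}. The proofs are completed in Section 6.

We write $B_r:=B(0,r)$, $Q:=[-\frac12,\frac12)^d$ and $f^\pm:=\max(\pm f,0)$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants. The letter $c$ denotes constants that may change from line to line. They depend on the constants in \eqref{e:phi}, \eqref{e:J} and in the hypotheses at hand; subscripts indicate further dependence.

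\section{Preliminaries}

It is convenient to use the reference kernel
\[
j(r):=\int_r^\infty\frac{ds}{s^{d+1}\phi(s)}\asymp\frac1{r^d\phi(r)} .
\]
Fubini's theorem and \eqref{e:phi} give, for $F\ge0$,
\begin{equation}\label{e:j}
\int F(z)j(|z|)\,dz=|B_1|\int_0^\infty A_rF(0)\frac{dr}{r\phi(r)},\qquad
\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)j(|z|)\,dz\le\frac c{\phi(r)} .
\end{equation}
We work in two settings at once. In the first, $M=\R^d$ and $\DD=C_c^\infty(\R^d)$. In the second, $m$ is periodic, $M=Q$, and $\DD$ is the space of smooth periodic functions.

\subsection{Averages and convex functions}

Condition \eqref{V} implies that $m$ is doubling, has full support, and satisfies $\int w\,dm<\infty$. For a doubling measure, $\int_{B(x,r)}m(B(y,r))^{-1}m(dy)\asymp1$. Hence, by Fubini's theorem,
\begin{equation}\label{e:fub}
\int_M\av{g}{y,r}\,m(dy)\asymp\int_Mg\,dm
\end{equation}
uniformly in $r>0$ and $g\ge0$, where $g$ is periodic if $M=Q$.

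For continuous $u$ define
\[
\Omega_ru(x):=\inf_{\ell\text{ affine}}A_r|u-\ell|(x),\qquad
N_ru(x):=\frac1{|B_r|}\int_{B_r}\delta_u(x;z)^-\,dz .
\]
The functions $\Omega_ru$, $N_ru$ and $D_ru$ do not change when an affine function is added to $u$. Clearly
\begin{equation}\label{e:incl}
\Omega_ru(x)\le(r'/r)^d\,\Omega_{r'}u(x')\qquad\text{if }B(x,r)\subset B(x',r').
\end{equation}
Also $|A_ru-A_{r/2}u|\le(1+2^d)\Omega_ru$, and therefore
\begin{equation}\label{e:tele}
|D_ru(x)|\le c\sum_{k\ge0}\Omega_{2^{-k}r}u(x).
\end{equation}

\begin{lemma}\label{l:convex}
(a) If $v$ is convex on $\R^d$, then $\Omega_rv\le D_rv\le r\Lip(v)$, and $D_rv/r$ is non-decreasing in $r$.

(b) If $v$ is convex and integrable on $B_3$, then it agrees on $B_2$ with a convex function $\tilde v$ on $\R^d$ such that $\Lip(\tilde v)\le c\|v\|_{L^1(B_3)}$.

(c) If $v$ is convex on $\R^d$, $y\in\R^d$ and $s>0$, then there is a convex $\tilde v$ with $\Lip(\tilde v)\le cD_{3s}v(y)/s$ and $D_r\tilde v=D_rv$ on $B(y,s)$ for all $r\le s$.

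(d) If $v$ is convex on $\R^d$, then $\int_{B(y,s)}D_rv\,dx\le c\Lip(v)\,r(r\wedge s)s^{d-1}$.
\end{lemma}

\begin{proof}
(a) For the first inequality take for $\ell$ a supporting affine function at $x$. The second is clear. Monotonicity holds because $\delta_v(x;rz)/r$ is non-decreasing in $r$.

(b) The gradient bound on $B_2$ is standard \cite[Section 6.3]{EG}. Let $\tilde v$ be the supremum of the affine functions that support $v$ at points of $B_2$.

(c) Let $\ell$ support $v$ at $y$. Then $A_{3s}|v-\ell|(y)=D_{3s}v(y)$. Apply the rescaled form of (b) to $v-\ell$.

(d) For $r\ge s$ use (a). For $r<s$ take a smooth cutoff $\chi\ge0$ at scale $s$ that equals $1$ on $B(y,s)$. Then $\int\chi D_rv=\int(v-v(y))D_r\chi\le c\Lip(v)\,s\,(r/s)^2s^d$.
\end{proof}

\begin{lemma}\label{l:one}
Let $m$ be doubling. Then $(\lambda R)^{-1}\av{D_{\lambda R}v}{x,R}\to0$ as $\lambda\to0$, uniformly in $x$, $R$ and convex $v$ with $\Lip(v)\le1$.
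\end{lemma}

\begin{proof}
Suppose not. After rescaling we obtain $\eta>0$, $\lambda_n\to0$, uniformly doubling measures $m_n$ with $m_n(B_1)=1$, and convex $1$-Lipschitz functions $v_n$ with $v_n(0)=0$, such that $\int_{B_1}D_{\lambda_n}v_n\,dm_n\ge\eta\lambda_n$. Along a subsequence, $m_n$ converges vaguely to a doubling measure $m_\infty$, and $v_n$ converges locally uniformly to a convex $v$. The monotonicity in Lemma \ref{l:convex}(a) gives
\[
\int_{B_2}t^{-1}D_tv\,dm_\infty\ge\eta\qquad\text{for every }t>0.
\]
The integrand is at most $1$, and it tends to $0$ as $t\to0$ wherever $v$ is differentiable. By Zaj\'\i\v{c}ek's theorem \cite{Za}, the remaining points lie on countably many Lipschitz graphs (points if $d=1$). Every ball centered on such a graph contains a ball of comparable radius that misses the graph. By doubling and the density theorem for $m_\infty$, each graph is $m_\infty$-null. Dominated convergence now gives a contradiction.
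\end{proof}

\subsection{A dual form of invariance}

For $m$ with $\int w\,dm<\infty$ and $u\in\DD$, put
\[
\EE_\pm(u)=\EE_\pm(u;m):=\int_M\int_{\R^d}\delta_u(x;z)^\pm j(|z|)\,dz\,m(dx)<\infty .
\]
For $\Lambda\ge1$ we consider the one-sided inequality
\begin{equation}\label{I}
\EE_+(u)\le\Lambda\,\EE_-(u)\qquad\text{for all }u\in\DD.\tag{I}
\end{equation}

\begin{lemma}\label{l:dual}
(a) Let $J$ be global. Then $m$ is invariant for some coefficient if and only if \eqref{I} holds on $\R^d$ for some $\Lambda$.

(b) A periodic $m$ is invariant for some periodic coefficient if and only if \eqref{I} holds on $Q$ for some $\Lambda$.

(c) For periodic $m$, inequality \eqref{I} on $Q$ implies \eqref{I} on $\R^d$.

In (a) and (b), each of $\Lambda$ and $\kappa_1/\kappa_0$ can be taken to be a constant multiple of the other.
\end{lemma}

\begin{proof}
In both (a) and (b), replacing $j$ by $J$ changes $\EE_\pm$ by bounded factors. In (a) this is clear. In (b), $\delta_u(x;\cdot)$ is periodic, and by \eqref{e:J}
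\begin{equation}\label{e:per}
\sum_{k\in\Z^d}J(|z+k|)\asymp j(|z|)\asymp\sum_{k\in\Z^d}j(|z+k|),\qquad z\in Q\setminus\{0\}.
\end{equation}
Every smooth periodic function is the periodization of a function in $C_c^\infty(\R^d)$. So in both cases invariance means that $\int_M\LL^\kappa u\,dm=0$ for all $u\in\DD$. By \eqref{e:kappa}, this implies \eqref{I}.

Conversely, assume \eqref{I} with $J$ in place of $j$. Let $\pi:=m(dx)J(|z|)dz$ on $M\times\R^d$. The functional $q(g):=\int\max(\Lambda g,g)\,d\pi$ is sublinear and continuous on $L^1(\pi)$. Applying \eqref{I} to $-u$ gives $q(\delta_u)\ge0$. By the Hahn--Banach theorem, there is a linear functional below $q$ that vanishes on $\{\delta_u:u\in\DD\}$. It is represented by some $\kappa\in L^\infty(\pi)$, and domination by $q$ means that $1\le\kappa\le\Lambda$ almost everywhere. Choose a Borel version with values in $[1,\Lambda]$ and replace it by $\frac12(\kappa(x,z)+\kappa(x,-z))$. This does not change $\int\kappa\delta_u\,d\pi$. In (b), extend $\kappa$ periodically.

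(c) Let $U$ be the periodization of $u\in C_c^\infty(\R^d)$. The linear expression $\EE_+-\EE_-$ has the same value for $u$ on $\R^d$ as for $U$ on $Q$, while $\EE_-(U)\le\EE_-(u)$. Hence $\EE_+(u)-\EE_-(u)\le(\Lambda-1)\EE_-(u)$.
\end{proof}

We will often \emph{rescale} a ball $B(y,r)$ to $B_1$. This means that we apply $x\mapsto(x-y)/r$, replace $\phi$ by $\phi(r\,\cdot)/\phi(r)$, and normalize $m$ so that $m(B_1)=1$. This operation preserves \eqref{e:phi}, \eqref{V}, \eqref{C}, and \eqref{I} on $\R^d$, with the same constants.

\section{Estimates of invariant measures}

In this section $m\ne0$ satisfies \eqref{I} on $\R^d$. Constants may depend on $\Lambda$.

\begin{prop}\label{p:V}
Condition \eqref{V} holds, and
\begin{equation}\label{e:tail}
\int j(r\vee|x-y|)\,m(dy)\le c\,\frac{m(B(x,r))}{r^d\phi(r)},\qquad x\in\R^d,\ r>0.
\end{equation}
\end{prop}

\begin{proof}
Take $0\le\chi\in C_c^\infty(B_1)$ with integral $1$, and let $u:=\chi((\cdot-x)/r)$. If $y\notin B(x,r)$, then $\delta_u(y;\cdot)\ge0$ and
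\[
\int\delta_u(y;z)j(|z|)\,dz\ge2r^dj(2|x-y|)\ge c^{-1}r^dj(|x-y|).
\]
By \eqref{e:j}, $\EE_-(u)\le c\,m(B(x,r))/\phi(r)$. Thus \eqref{I} gives \eqref{e:tail}.

Let $W(r)$ be the left side of \eqref{e:tail}, and let $V(r):=m(B(x,r))/(r^d\phi(r))$. Then $W(r)=\int_r^\infty V(s)\,ds/s$ and $V\asymp W$. So $-rW'\ge\eps W$ almost everywhere for some $\eps>0$. Integrating gives $V(R)\le c(r/R)^\eps V(r)$ for $r\le R$, which is \eqref{V}.
\end{proof}

\begin{prop}\label{p:C}
Condition \eqref{C} holds.
\end{prop}

\begin{proof}
We first show that, for every convex Lipschitz $v$ and every ball $B(y,s)$,
\begin{equation}\label{e:dini}
\int_0^s\av{D_rv}{y,s}\frac{dr}{r\phi(r)}\le c\,\frac{s\Lip(v)}{\phi(s)} .
\end{equation}
Rescale the ball to $B_1$. By mollification and Fatou's lemma we may assume that $v$ is smooth, with $v(0)=0$ and $\Lip(v)\le1$. Let $u:=\chi v$, where $0\le\chi\in C_c^\infty(B_3)$ equals $1$ on $B_2$. We have
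\[
\delta_u(x;z)=\chi(x)\delta_v(x;z)+\big(\chi(x+z)-\chi(x)\big)\big(v(x+z)-v(x-z)\big)+\delta_\chi(x;z)v(x-z).
\]
For $|z|\le1$ it follows that $\delta_u(x;z)^-\le c|z|^2{\bf 1}_{B_4}(x)$. For $|z|>1$ we use that $u$ is bounded and supported in $B_3$. Together these give $\int\delta_u(x;z)^-j(|z|)\,dz\le c\,j(1\vee|x|)$, so $\EE_-(u)\le c$ by \eqref{e:tail}. For $x,z\in B_1$ we have $\delta_u=\delta_v\ge0$. By \eqref{e:j}, the left side of \eqref{e:dini} is therefore at most $c\,\EE_+(u)$. This proves \eqref{e:dini}.

By Lemma \ref{l:convex}(c), the right side of \eqref{e:dini} can be replaced by $cD_{3s}v(y)/\phi(s)$. Now fix $x$, $R$ and a convex $v$ with $\Lip(v)\le1$, and set
\[
e(y):=e^{-|y-x|/R},\qquad F(r):=\frac1{\phi(r)}\int(D_rv)\,e\,dm,\qquad H(t):=\int_0^tF(r)\frac{dr}r .
\]
By doubling, $\int e\,dm\le c\,m(B(x,R))$. Let $s\le R$, and integrate the improved form of \eqref{e:dini} against $e(y)m(dy)$. Since $e$ is comparable to a constant on each ball of radius $s$, \eqref{e:fub} gives $H(s)\le cF(3s)$. By Lemma \ref{l:convex}(a), $F(r)\le cF(r')$ for $r\le r'\le3r$. Hence
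\[
H(t)\le cF(t)=c\,tH'(t),\qquad 0<t\le3R.
\]
So $H(t)\le(t/3R)^\eps H(3R)$ for some $\eps>0$. For $r\le R$ we conclude that
\[
F(r)\le cH(2r)\le c(r/R)^\eps F(3R)\le c(r/R)^\eps\frac{R}{\phi(R)}\,m(B(x,R)),
\]
and this implies \eqref{C}.
\end{proof}

\section{The one-sided inequality for admissible measures}

In this section $m$ satisfies \eqref{V}. We need only a weak form of \eqref{C}. For $0<\lambda\le1$ let
\[
\theta(\lambda):=\sup\frac{\phi(R)}{R\,\phi(\lambda R)}\av{D_{\lambda R}v}{x,R},
\]
where the supremum is over all $x$, $R$ and convex $v$ with $\Lip(v)\le1$. This quantity is unchanged by rescaling and is at most $a_2\lambda^{1-\alpha_2}$. Condition \eqref{C} says that $\theta(\lambda)\le C_0\lambda^\eps$. For $u\in\DD$ define
\[
\BB(u)=\BB(u;m):=\int_0^\infty\int_M\Omega_ru\,dm\,\frac{dr}{r\phi(r)} .
\]

\begin{prop}\label{p:main}
Assume \eqref{V} and $\lim_{\lambda\to0}\theta(\lambda)=0$. Then, in both settings,
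\[
\BB(u)+\EE_+(u)\le c\,\EE_-(u),\qquad u\in\DD .
\]
The constant depends on $m$ only through the constants in \eqref{V} and the rate of decay of $\theta$.
\end{prop}

\subsection{Approximation by convex functions}

The first lemma involves only Lebesgue measure.

\begin{lemma}\label{l:approx}
For every $\eta>0$ there is $c_\eta$ with the following property. For each continuous $u$ there is a convex $v$ on $B_3$ such that
\[
\|u-v\|_{L^1(B_3)}\le\eta\|u\|_{L^1(B_5)}+c_\eta\int_{B_4}N_1u\,dx .
\]
\end{lemma}

\begin{proof}
Otherwise there are $u_n$ with $\|u_n\|_{L^1(B_5)}=1$ whose $L^1(B_3)$ distance from every convex function exceeds $\eta+n\int_{B_4}N_1u_n$. Taking $v=0$ shows that $\int_{B_4}N_1u_n\to0$.

Let $0<\sigma<1/2$, and let $\chi\in C_c^\infty(B_{7/2})$ satisfy ${\bf 1}_{B_3}\le\chi\le1$. Since $2(D_\sigma u_n)^-\le\sigma^{-d}N_1u_n$,
\[
\int\chi|D_\sigma u_n|=\int u_nD_\sigma\chi+2\int\chi\,(D_\sigma u_n)^-\le c\sigma^2+\sigma^{-d}\int_{B_4}N_1u_n .
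\]
Thus $\limsup_n\|u_n-A_\sigma u_n\|_{L^1(B_3)}\le c\sigma^2$. For fixed $\sigma$, the sequence $A_\sigma u_n$ is precompact in $L^1(B_3)$ by the Kolmogorov--Riesz theorem. Hence a subsequence of $u_n$ converges in $L^1(B_3)$ to some $u$.

The limit satisfies $\delta_u(x;z)\ge0$ for almost all $(x,z)$ with $|z|<1$ and $x\pm z\in B_3$. Its mollifications are therefore convex, and so $u$ agrees almost everywhere with a convex function. This is a contradiction.
\end{proof}

We next replace Lebesgue measure on the right side by $m$. The essential point is that the constant does not depend on the fine scale $\rho$.

\begin{lemma}\label{l:transfer}
Let $\phi(1)=m(B_1)=1$. For every $\eta>0$ there is $c_\eta$ with the following property. For each continuous $u$ and each $0<\rho\le1/4$ there is a convex $v$ on $B_3$ such that
\[
\|u-v\|_{L^1(B_3)}\le2\eta\|u\|_{L^1(B_6)}+c_\eta\frac{\rho^\eps}{\phi(\rho)}\int_{B_5}\big(N_2u+|D_\rho u|+\Omega_{3\rho}u\big)\,dm .
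\]
\end{lemma}

\begin{proof}
For $y\in B_4$ and $t\le1$, condition \eqref{V} and $B_1\subset B(y,5)$ give $m(B(y,t))\ge c^{-1}t^{d-\eps}\phi(t)$. So for $g\ge0$,
\begin{equation}\label{e:transfer}
\int_{B_4}\av{g}{y,t}\,dy\le c\,\frac{t^\eps}{\phi(t)}\int_{B_5}g\,dm .
\end{equation}

Put $U:=A_\rho u$. Subtracting an affine function and using \eqref{e:incl}, we get
\[
A_\rho|D_\rho u|(y)\le c\,\Omega_{2\rho}u(y)\le c\,\av{\Omega_{3\rho}u}{y,\rho}.
\]
Hence, by \eqref{e:transfer},
\begin{equation}\label{e:uU}
\|u-U\|_{L^1(B_3)}\le\int_{B_4}A_\rho|D_\rho u|\,dy\le c\,\frac{\rho^\eps}{\phi(\rho)}\int_{B_5}\Omega_{3\rho}u\,dm .
\end{equation}

We now estimate $N_1U$. The identity
\[
\delta_U(x;z)=\frac1{|B_\rho|}\int_{B_\rho}\delta_u(x;z+h)\,dh-2D_\rho u(x)
\]
shows that, at every point $x$,
\begin{equation}\label{e:NU}
N_1U(x)\le2^dN_2u(x)+2|D_\rho u(x)| .
\end{equation}
Let $0<\tau<1$, $t:=\tau\rho$ and $O(y):=\sup_{|h|\le t}|U(y+h)-U(y)|$. Then
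\[
O(y)\le\frac1{|B_\rho|}\int_{\rho-t\le|h|\le\rho+t}|u(y+h)|\,dh,
\qquad\text{so}\qquad\|O\|_{L^1(B_5)}\le c\tau\|u\|_{L^1(B_6)} .
\]
If $|x-y|<t$, then $N_1U(y)\le N_1U(x)+2A_1O(y)+2O(y)$. Average this over $x\in B(y,t)$ with respect to $m$, and integrate over $y\in B_4$. By \eqref{e:NU}, \eqref{e:transfer} and \eqref{e:phi},
\begin{equation}\label{e:NU2}
\int_{B_4}N_1U\,dy\le c\tau\|u\|_{L^1(B_6)}+c_\tau\frac{\rho^\eps}{\phi(\rho)}\int_{B_5}\big(N_2u+|D_\rho u|\big)\,dm .
\end{equation}

Apply Lemma \ref{l:approx} to $U$, noting that $\|U\|_{L^1(B_5)}\le\|u\|_{L^1(B_6)}$. Choose $\tau$, depending only on $\eta$ and $d$, so that the first term in \eqref{e:NU2} contributes at most $\eta\|u\|_{L^1(B_6)}$. Adding \eqref{e:uU} proves the lemma.
\end{proof}

\subsection{Summation over scales}

\begin{lemma}\label{l:decay}
For $0<\lambda\le1$, $0<\rho\le1/4$, continuous $u$, and all $y$ and $r$,
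\begin{align*}
\av{\Omega_{\lambda r}u}{y,r}\le{}&c\Big(\theta(\lambda)\frac{\phi(\lambda r)}{\phi(r)}+\lambda^2\Big)\Omega_{6r}u(y)\\
&+c_\lambda\,\rho^\eps\frac{\phi(r)}{\phi(\rho r)}\av{N_{2r}u+|D_{\rho r}u|+\Omega_{3\rho r}u}{y,5r}.
\end{align*}
Here $c$ is independent of $\lambda$ and $\rho$, and $c_\lambda$ is independent of $\rho$.
\end{lemma}

\begin{proof}
Rescale $B(y,r)$ to $B_1$. Subtract an affine function so that $\|u\|_{L^1(B_6)}=|B_6|\,\Omega_6u(0)$. Take $v$ from Lemma \ref{l:transfer} with $\eta=\lambda^{d+2}$. For $x\in B_1$,
\[
\Omega_\lambda u(x)\le D_\lambda v(x)+|B_\lambda|^{-1}\|u-v\|_{L^1(B_3)} .
\]
By Lemma \ref{l:convex}(b) and the definition of $\theta$,
\[
\av{D_\lambda v}{0,1}\le c\,\theta(\lambda)\phi(\lambda)\big(\|u\|_{L^1(B_3)}+\|u-v\|_{L^1(B_3)}\big).
\]
Since $\theta(\lambda)\phi(\lambda)\le a_2\lambda^{-1}\le a_2\lambda^{-d}$, we obtain
\[
\av{\Omega_\lambda u}{0,1}\le c\,\theta(\lambda)\phi(\lambda)\,\Omega_6u(0)+c\lambda^{-d}\|u-v\|_{L^1(B_3)} .
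\]
Now insert the bound of Lemma \ref{l:transfer} and use $m(B_5)\le c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
We first check that $\BB(u)<\infty$. For small $r$ we have $\Omega_ru\le c_ur^2$, with bounded support if $M=\R^d$, and $\alpha_2<2$. For large $r$ we have $\Omega_ru\le c_u$ if $M=Q$. If $M=\R^d$, then $\Omega_ru\le c_ur^{-d}{\bf 1}_{B_{2r}}$ for large $r$, and the integral converges by \eqref{V}.

By \eqref{e:tele} and \eqref{e:phi},
\begin{equation}\label{e:G}
\int_0^\infty\int_M|D_ru|\,dm\,\frac{dr}{r\phi(r)}\le c\sum_{k\ge0}2^{-k\alpha_1}\BB(u)\le c\,\BB(u).
\end{equation}
By \eqref{e:j},
\begin{equation}\label{e:EE}
\begin{split}
\EE_-(u)&=|B_1|\int_0^\infty\int_MN_ru\,dm\,\frac{dr}{r\phi(r)},\\
\EE_+(u)-\EE_-(u)&=2|B_1|\int_0^\infty\int_MD_ru\,dm\,\frac{dr}{r\phi(r)} .
\end{split}
\end{equation}
Integrate the inequality of Lemma \ref{l:decay} against $m(dy)\,dr/(r\phi(\lambda r))$ over $M\times(0,\infty)$. Use \eqref{e:fub}, \eqref{e:G}, \eqref{e:EE} and $\phi(r)/\phi(\lambda r)\le a_2\lambda^{-\alpha_2}$. The result is
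\[
\BB(u)\le c\big(\theta(\lambda)+\lambda^{2-\alpha_2}\big)\BB(u)+c_\lambda\rho^\eps\,\BB(u)+c_{\lambda,\rho}\,\EE_-(u).
\]
Choose first $\lambda$ and then $\rho$ so that each of the first two terms is at most $\BB(u)/4$. Then $\BB(u)\le c\,\EE_-(u)$. Finally, \eqref{e:G} and \eqref{e:EE} give $\EE_+(u)\le\EE_-(u)+c\,\BB(u)$.
\end{proof}

\section{Construction of the heat kernel}

In this section we assume (A) or (B), so that $w(x)=(1+|x|^2)^{-(d+\alpha)/2}$. We have $w*w\le cw$, and hence $|\LL^\kappa w|\le cw$ with $c$ depending on $\kappa$ only through $\kappa_1$. Let $\LL^\kappa_h$ be the operator \eqref{e:L} with the integral restricted to $|z|>h$. We use two published results.

\smallskip
\noindent{\bf (F1)} (\cite[Theorem 1.1]{CZ} and \cite[Theorems 1.1--1.3]{KSV} in case (A); \cite[Theorems 1.1, 1.3, 1.4]{KL} in case (B).) Let $\kappa$ be H\"older continuous in $x$, uniformly in $z$. There is a jointly continuous conservative transition density $p^\kappa$ with $\partial_tp^\kappa=\lim_{h\to0}\LL_h^\kappa p^\kappa$ for $x\ne y$. For $t$ in a compact subset of $(0,\infty)$ and $0<h\le1$,
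\[
p^\kappa(t,x,y)+|\LL_h^\kappa p^\kappa(t,\cdot,y)(x)|\le c\,w(x-y).
\]
Its semigroup satisfies $(P^\kappa_tu-u)/t\to\LL^\kappa u$ uniformly as $t\to0$, for $u\in C_b^\infty(\R^d)$. In case (A), $p^\kappa(1,x,y)\asymp w(x-y)$.

\smallskip
\noindent{\bf (F2)} (\cite{CD,SS}.) Let $\mathcal M^\pm$ be the extremal operators for the even kernels lying between two fixed positive multiples of $|z|^{-d-\alpha}$. Suppose that a bounded continuous $u$ on $(0,\infty)\times\R^d$ satisfies $\partial_tu-\mathcal M^+u\le K$ and $\partial_tu-\mathcal M^-u\ge-K$ in the viscosity sense. Then on each compact set a H\"older norm of $u$ is at most $c(\|u\|_\infty+K)$, where the exponent and $c$ do not depend on $u$ or $K$.

\smallskip
From (F1), $P^\kappa_tu-u=\int_0^tP^\kappa_s\LL^\kappa u\,ds$ for $u\in C_b^\infty(\R^d)$. Gronwall's lemma then gives
\begin{equation}\label{e:w}
P_t^\kappa w\le e^{ct}w,
\end{equation}
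with $c$ independent of the H\"older norm of $\kappa$.

Now let $\kappa$ be any coefficient, and let $m$ be a doubling measure that is invariant for $\LL^\kappa$. Fix an even mollifier $0\le\zeta\in C_c^\infty(B_1)$ that is positive on $\overline{B_{1/2}}$. Put $\zeta_n:=n^d\zeta(n\,\cdot)$ and
\[
m_n:=\zeta_n*m,\qquad k_n(x,z):=\int\zeta_n(x-y)\kappa(y,z)\,m(dy),\qquad\kappa_n:=k_n/m_n .
\]
Then $\kappa_n$ satisfies \eqref{e:kappa} with the same constants. By doubling, $|\nabla_xk_n|+|\nabla m_n|\le cn\,m_n$. So $\kappa_n$ is Lipschitz in $x$, uniformly in $z$, and (F1) applies. Write $P^n_t:=P_t^{\kappa_n}$.

\begin{lemma}\label{l:moll}
The measure $m_n(x)dx$ is preserved by $P^n_t$.
\end{lemma}

\begin{proof}
Let $g_h(x):=\frac12\int_{|z|>h}\delta_{k_n(\cdot,z)}(x;z)J(|z|)\,dz$ for $0\le h\le1$. Then $|g_h|\le c_n\,w*m$, and $g_h\to g_0$ pointwise as $h\to0$. Also $\int(w*m)\,w\,dx<\infty$. Since $k_n$ is even in $z$,
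\[
\int(\LL_h^{\kappa_n}u)\,m_n\,dx=\int ug_h\,dx\qquad\text{whenever }|u|\le cw,\ h>0.
\]
For $u\in C_c^\infty(\R^d)$, letting $h\to0$ gives
\[
\int ug_0\,dx=\int(\LL^{\kappa_n}u)\,m_n\,dx=\int\LL^\kappa(\zeta_n*u)\,dm=0.
\]
Thus $g_0=0$ almost everywhere. Now take $u=P^n_tf$ with $f\in C_c^\infty(\R^d)$. By (F1) and dominated convergence, $\frac d{dt}\int(P_t^nf)\,m_n\,dx=\int ug_0\,dx=0$ for $t>0$. Let $t\to0$, using \eqref{e:w}.
\end{proof}

\begin{prop}\label{p:process}
There is a conservative Feller semigroup $(P_t)$ with the strong Feller property such that $mP_t=m$ and
\begin{equation}\label{e:dynkin}
P_tu-u=\int_0^tP_s\LL^\kappa u\,ds\quad\text{on }\R^d,\qquad u\in C_c^\infty(\R^d).
\end{equation}
Moreover, $P_t(x,\cdot)$ is equivalent to $m$ for all $t>0$ and $x\in\R^d$.
\end{prop}

\begin{proof}
\emph{The limit.} For bounded $f$, the function $P^n_tf(x)$ is continuous and solves $\partial_tu=\LL^{\kappa_n}u$ pointwise, in the principal value sense. Hence it satisfies the hypotheses of (F2) with $K=c\|f\|_\infty$, uniformly in $n$. Here $K$ accounts for replacing the kernel by $|z|^{-d-\alpha}$ on $\{|z|>1\}$.

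For $f\in C_c^\infty(\R^d)$ we also have $\|P^n_tf-f\|_\infty\le c_ft$ and $|P^n_tf|\le c_fe^{ct}w$. Along a subsequence, $P^n_tf$ therefore converges uniformly on $[0,T]\times\R^d$, for all $T$ and all $f\in C_0(\R^d)$. The limit $(P_t)$ is a Feller semigroup. It is conservative because a cutoff $\chi_R$ at scale $R$ satisfies $\|P^n_t\chi_R-\chi_R\|_\infty\le ctR^{-\alpha}$.

The H\"older bound passes to the limit and involves only $\|f\|_\infty$. So $(t,x)\mapsto P_t(x,\cdot)$ is continuous in total variation for $t>0$. By Lemma \ref{l:moll}, $\int\zeta_n*P^n_tf\,dm=\int\zeta_n*f\,dm$ for $f\in C_c^\infty(\R^d)$. Dominated convergence gives $mP_t=m$.

\emph{The equation.} Let $u\in C_c^\infty(\R^d)$ and $g\in C_c(\R^d)$. For $|x-y|\le1/n$,
\[
|g(x)-g(y)|+\int|\delta_u(x;z)-\delta_u(y;z)|J(|z|)\,dz\le o(1)\,w(y)
\]
uniformly as $n\to\infty$. By the definition of $\kappa_n$, it follows that
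\[
\limsup_n\|\LL^{\kappa_n}u-g\|_{L^1(m_ndx)}\le\|\LL^\kappa u-g\|_{L^1(m)} .
\]
Each $P^n_s$ is a contraction on $L^1(m_ndx)$, so Fatou's lemma yields
\[
\Big\|P_tu-u-\int_0^tP_sg\,ds\Big\|_{L^1(m)}\le t\,\|\LL^\kappa u-g\|_{L^1(m)} .
\]
Let $g\to\LL^\kappa u$ in $L^1(m)$. Then \eqref{e:dynkin} holds $m$-almost everywhere. Both sides are continuous and $m$ has full support, so it holds everywhere.

\emph{Equivalence.} The function $F(t,x):=P_t(x,E)$ is continuous, and $\int F(t,x)\,m(dx)=m(E)$. If $m(E)=0$, then $F\equiv0$. If $m(E)>0$, fix $t$ and $x$, and pick $y\ne x$ with $F(t,y)>0$. Choose a nonzero $0\le u\in C_c^\infty(\R^d)$, vanishing near $x$, such that $u\le F(t-s,\cdot)$ for all small $s$. Since $J>0$, the bounded function $\LL^\kappa u$ is bounded below by a positive constant near $x$. For small $s$ we get
\[
F(t,x)\ge P_su(x)=\int_0^sP_r\LL^\kappa u(x)\,dr>0.\qedhere
\]
\end{proof}

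\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:main}]
In (i) and (ii), an invariant measure satisfies \eqref{I} on $\R^d$ by Lemma \ref{l:dual}. It is then admissible by Propositions \ref{p:V} and \ref{p:C}. Conversely, an admissible measure satisfies \eqref{I} on $\R^d$ by Proposition \ref{p:main}, and also on $Q$ if it is periodic. Lemma \ref{l:dual} provides the coefficient. The constants in each step have the stated dependence.

For (iii), assume \eqref{V} and $\alpha_2\le1$. Then $\phi(R)/\phi(\lambda R)\le a_2/\lambda$, so $\theta(\lambda)\to0$ by Lemma \ref{l:one}. Proposition \ref{p:main} gives \eqref{I}, and Proposition \ref{p:C} gives \eqref{C}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ex}]
Condition \eqref{V} now reads $\dim^+m<d+\alpha$, so (1) is Theorem \ref{t:main}(iii). Condition \eqref{C} reads $\av{D_rv}{x,R}\le C_0\,r(r/R)^{\sigma}$ for some $\sigma>\alpha-1$.

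(2) Assume \eqref{V}. Then $m$ and the $\mu_i$ are doubling, and we may replace balls by cubes. For $v(x)=|x_i-b|$ we have $D_rv\ge r/c$ on $\{|x_i-b|<r/2\}$. So \eqref{C} implies $\dim^-\mu_i>\alpha-1$.

Conversely, choose $\sigma>\alpha-1$ for which the inequality defining $\dim^-\mu_i$ holds for every $i$. Put $h:=\sqrt d\,r$. The ball $B(x,r)$ lies in the convex hull of the points $x\pm he_i$. Subtracting a supporting affine function at $x$, we get $D_rv(x)\le\sum_i\delta_v(x;he_i)$. For a convex $1$-Lipschitz $g$ on $\R$ we have $\delta_g(t;h)=\int(h-|t-b|)^+g''(db)$, and $g''$ has mass at most $2$. So for an interval $I$ of length $2R$,
\[
\int_I\delta_g(t;h)\,\mu_i(dt)\le2h\sup_b\mu_i\big(I\cap(b-h,b+h)\big)\le c\,r(r/R)^\sigma\mu_i(I).
\]
Integrating in the other variables gives \eqref{C}.

(3) The measure is Radon exactly when $\gamma>0$. In that case $m(B(x,R))\asymp R^d(R+|x|)^{\gamma-d}$, so $\dim^+m=d\vee\gamma$. For $v(x)=|x|$ we have $D_rv\ge r/4$ on $B_{r/4}$, so \eqref{C} forces $\gamma>\alpha-1$. Conversely, take $(\alpha-1)^+<\sigma<\gamma\wedge1$. If $|x|\ge2R$, Lemma \ref{l:convex}(d) gives $\av{D_rv}{x,R}\le cr^2/R$. If $|x|<2R$, the same lemma on dyadic annuli gives
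\[
\av{D_rv}{x,R}\le cR^{-\gamma}\sum_{s\in2^{\Z},\,s\le6R}r(r\wedge s)s^{\gamma-1}\le c\,r(r/R)^\sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:heat}]
Take $\kappa$ from Theorem \ref{t:main} and apply Proposition \ref{p:process}. By \eqref{e:dynkin} and the Markov property, the associated Feller process solves the martingale problem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:holder}]
Assume (b), and apply Theorem \ref{t:main}(i) to $m=\varrho\,dx$. By Lemma \ref{l:moll} and continuity, (a) holds with the mollified coefficient for $n=1$ and $\tilde\varrho=\zeta*\varrho\asymp A_1\varrho\asymp\varrho$.

Assume (a). By (F1), $\tilde\varrho\asymp w*\tilde\varrho$, and in particular $\int w\tilde\varrho\,dx<\infty$. For $u\in C_c^\infty(\R^d)$ and $t\le1$, \eqref{e:w} gives $|P^\kappa_tu-u|/t\le c_uw$. Letting $t\to0$ shows that $\tilde\varrho\,dx$ is invariant. So it is admissible, and hence so is $\varrho\,dx$. Finally, \eqref{V} gives $w*\tilde\varrho\asymp A_1\tilde\varrho$.
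\end{proof}

The measure $G_X$ has a source at the starting point of $X$. To absorb it we use an admissible measure with enough mass near that point.

\begin{lemma}\label{l:pole}
Let $\psi:=\sqrt\phi$ and $\Delta(x):=\operatorname{dist}(x,x_0+\Z^d)$. The periodic measure $m':=\psi(\Delta)\Delta^{-d}dx$ is admissible, and $m'(B(x_0,r))\ge c^{-1}\phi(r)$ for $r\le\sqrt d$.
\end{lemma}

\begin{proof}
The scaling exponents of $\psi$ lie in $(0,1)$. We have
\[
m'(B(x,R))\asymp R^d\,\frac{\psi(R+\Delta(x))}{(R+\Delta(x))^d}\quad(R\le1),\qquad m'(B(x,R))\asymp R^d\quad(R\ge1).
\]
This gives the lower bound. It also gives $m'(B(x,R))\le c(R/r)^dm'(B(x,r))$, and hence \eqref{V}.

To prove \eqref{C}, let $v$ be convex and $1$-Lipschitz, and take averages with respect to $m'$. First let $R\le1$. If $\Delta(x)\ge2R$, the density is comparable to a constant on $B(x,R)$, and $\av{D_rv}{x,R}\le cr^2/R$ by Lemma \ref{l:convex}(d). If $\Delta(x)<2R$, then $m'(B(x,R))\asymp\psi(R)$. For each of the boundedly many nearby points $k\in x_0+\Z^d$, the same lemma gives
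\[
\int D_rv(y)\frac{\psi(|y-k|)}{|y-k|^d}\,dy\le c\sum_{s\in2^\Z}r(r\wedge s)\frac{\psi(s)}s\le c\,r\psi(r).
\]
In both cases, with $\eps:=1-\alpha_2/2$,
\[
\av{D_rv}{x,R}\le c\,r\frac{\psi(r)}{\psi(R)}\le c\Big(\frac rR\Big)^\eps\frac{\phi(r)}{\phi(R)}R .
\]

Now let $R>1$ and $s:=r\vee1$. By Lemma \ref{l:convex}(c), together with the case just proved if $s=1$ and with Lemma \ref{l:convex}(a) if $s=r$,
\[
\int_{B(y,s)}D_rv\,dm'\le c\,s^d\Big(\frac rs\Big)^\eps\frac{\phi(r)}{\phi(s)}D_{3s}v(y).
\]
Integrate in $dy$ over $B(x,2R)$ and use Lemma \ref{l:convex}(d). We obtain
\[
\av{D_rv}{x,R}\le c\Big(\frac rs\Big)^\eps\frac{\phi(r)}{\phi(s)}\Big(\frac sR\Big)^2R .
\]
This implies \eqref{C}, because $(s/R)^2\le a_2(s/R)^{\eps}\phi(s)/\phi(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:occ}]
(1) Let $X_0=x_0$ and $\nu:=\sum_{k\in\Z^d}G_X(\cdot+k)$. Then $\nu$ is periodic, $\nu(Q)=1$ and $\nu\ge G_X$. We work with $M=Q$. Let $u$ be smooth and periodic, with Lebesgue mean $\bar u$. The martingale property and \eqref{e:per} give
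\begin{equation}\label{e:occ}
c^{-1}\EE_+(u;\nu)-c\,\EE_-(u;\nu)\le\int_Qu\,d\nu-u(x_0).
\end{equation}
Since $u(x)-\bar u=-\frac12\int_Q\delta_u(x;z)\,dz$, we have
\begin{equation}\label{e:occ1}
\int_Qu\,d\nu-\bar u\le c\,\EE_-(u;\nu).
\end{equation}

Let $m'$ be the measure in Lemma \ref{l:pole}, and put $r_k:=2^{-k}\sqrt d$. An affine function has the same mean on $x_0+Q$ as on $B(x_0,r_0)$. Hence $|\bar u-A_{r_0}u(x_0)|\le c\,\Omega_{r_0}u(x_0)$. By \eqref{e:incl}, $\Omega_{r_k}u(x_0)\le c\,\Omega_tu(x)$ for $x\in B(x_0,r_k)$ and $2r_k\le t\le4r_k$. Using \eqref{e:tele}, Lemma \ref{l:pole} and Proposition \ref{p:main}, we get
\begin{equation}\label{e:occ2}
\begin{split}
|\bar u-u(x_0)|&\le c\sum_{k\ge0}\Omega_{r_k}u(x_0)\le c\sum_{k\ge0}\int_{2r_k}^{4r_k}\int_Q\Omega_tu\,dm'\frac{dt}{t\phi(t)}\\
&\le c\,\BB(u;m')\le c\,\EE_-(u;m').
\end{split}
\end{equation}
Proposition \ref{p:main} also gives $\EE_+(u;m')\le c\,\EE_-(u;m')$. Together with \eqref{e:occ}--\eqref{e:occ2}, this shows that $m:=\nu+m'$ satisfies \eqref{I} on $Q$. By Lemma \ref{l:dual}(c) and Propositions \ref{p:V} and \ref{p:C}, $m$ is admissible, with constants depending only on the stated quantities.

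(2) If $E$ is null for all periodic admissible measures, then $G_X(E)=0$ by (1). If $m(E)>0$ for one of them, the process in Theorem \ref{t:heat} satisfies $G_X(E)>0$. This process is uniformly elliptic, since the martingale property extends from $C_c^\infty(\R^d)$ to $C_b^\infty(\R^d)$ by cutoffs and bounded convergence.
\end{proof}

\end{document}
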